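\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[ruled,linesnumbered]{algorithm2e}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\nx}{\mathrm{next}}
\newcommand{\suc}{\mathrm{succ}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sem}[1]{[\![#1]\!]}

\begin{document}

\title{Robust Probabilistic Bisimilarity Is\\ Bisimilarity plus Synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Two states of a labelled Markov chain are robustly bisimilar if their bisimilarity distance stays small under small errors in the transition probabilities. The known algorithm for this relation takes $O(n^6)$ time on $n$ states. We show that robust bisimilarity is ordinary bisimilarity for a refined labelling, which can be read off from the stability relation of a deterministic automaton. Computing robust bisimilarity and computing the stability relation are therefore equivalent under near-linear time reductions. For $m$ transitions we obtain the bound $O(m\log n+mk)$, where $k$ is at most the size of the largest bottom component. We then characterize continuity of the distance, for all pairs of states, under graph-preserving perturbations with shared parameters, and decide it in polynomial time. Finally, we give a logical characterization of robust bisimilarity.
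\end{abstract}

\section{Introduction}

A probabilistic model is often made smaller before it is verified, by merging states that cannot be told apart. For labelled Markov chains the standard criterion is probabilistic bisimilarity \cite{KS60,LS89}. It can be computed in $O(m\log n)$ time for a chain with $n$ states and $m$ transitions \cite{DHS03,VF10}. Its quantitative counterpart, the bisimilarity distance \cite{DGJP04,BW01}, measures how much is lost when two states are merged.

Transition probabilities are rarely known exactly, and Jaeger et al.~\cite{JMLM14} observed that an arbitrarily small error can move the distance from $0$ to $1$. Fatmi, Kiefer, Parker and van Breugel~\cite{FKPB25} responded with \emph{robust bisimilarity}, which holds if two copies of the chain can be coupled so that they almost surely meet without ever showing different labels. They proved that this prevents a jump. In later work~\cite{FKPB26} they proved the converse, and characterized continuity for all pairs of states under unrestricted perturbations.

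Two obstacles remain. The first is cost. The algorithm of~\cite{FKPB25} has an $O(n^6)$ bound and works with pairs of states. In the reported experiments it runs out of memory on models that ordinary bisimilarity minimizes in under a second. The second is that the perturbations are unrestricted. In a typical model, impossible transitions stay impossible and one parameter governs many transitions. Graph-preserving perturbations are listed in~\cite{FKPB25} as an open direction, together with a logical characterization and the question of which properties are affected by the jumps.

\begin{example}\label{ex:parity}
Take blue states $a,a'$ and red states $b,b'$, with the transitions
\[
a\to a,\,b\qquad a'\to a',\,b'\qquad b\to a',\,b'\qquad b'\to a,\,b,
\]
each of probability $\frac12$. Every state tosses a fair coin for the next colour, so $a$ and $a'$ are bisimilar. The prime is a hidden bit that flips whenever a red state is left. Runs from $a$ and $a'$ that show the same colours always disagree on this bit, so $a$ and $a'$ are not robustly bisimilar. Now replace the loop on $a$ by transitions to $a$ and $a'$ of probability $\frac14$ each. Bisimilarity does not change, but the runs can meet, and $a$ and $a'$ become robustly bisimilar.
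\end{example}

\begin{example}\label{ex:param}
In the first chain of Example~\ref{ex:parity}, let the probability of a blue successor be $\frac12+\theta$. If this happens only in state $a$, the distance of $a$ and $a'$ jumps at $\theta=0$. If it happens in all four states, the distance remains $0$. So whether a merge is safe depends on how the parameters are shared.
\end{example}

The obstruction in Example~\ref{ex:parity} is a deterministic automaton that reads the observed behaviour and never forgets its initial state. We show that this is the only kind of obstruction, and we obtain the following results.

\begin{itemize}
\item Robust bisimilarity is ordinary bisimilarity after each state has received one more label (Theorem~\ref{thm:structure}). The labels are computed from the \emph{stability relation} of a deterministic automaton.
\item Computing robust bisimilarity is equivalent, under $O(m\log n)$ time reductions, to computing the stability relation of a two-letter automaton (Theorem~\ref{thm:equiv}). It can be done in $O(m\log n+mk)$ time, where $k$ is at most the largest number of mutually bisimilar states in one bottom component (Theorem~\ref{thm:time}). This is never worse than $O(mn)$. If all recurrent states are absorbing, it is the $O(m\log n)$ of ordinary bisimilarity.
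\item For polynomial families of perturbations that add no transitions out of recurrent states, we characterize continuity of the distance at every pair of states (Theorem~\ref{thm:param}) and decide it in polynomial time. Without the restriction the problem is $\forall\mathbb{R}$-hard.
\item Two states are robustly bisimilar if and only if they agree on \emph{all} solutions of guarded systems of modal equations (Theorem~\ref{thm:logic}).
\end{itemize}

The stability relation was introduced by Culik, Karhum\"aki and Kari~\cite{CKK02} for the road colouring problem. Ashley, Marcus and Tuncel~\cite{AMT97} and MacDonald~\cite{M22} studied synchronization relative to a quotient graph, and the folding that we use is in essence MacDonald's maximal bunchy factor. Bisimulation for parametric chains is due to Hahn, Hermanns and Zhang~\cite{HHZ11}. Fatmi, Kiefer, Main and Parker~\cite{FKMP26} characterize the states that stay \emph{exactly} bisimilar under all graph-preserving perturbations. That requirement is stronger than continuity of the distance under the same perturbations.

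Section~\ref{sec:prelim} fixes notation and recalls known results. Section~\ref{sec:structure} determines the structure of robust bisimilarity, and Section~\ref{sec:algorithm} turns it into an algorithm. Section~\ref{sec:param} treats structured perturbations and Section~\ref{sec:logic} the logic. Section~\ref{sec:conclusion} concludes. Two routine proofs are in the appendix.

\section{Labelled Markov Chains and Probabilistic Bisimilarity}
\label{sec:prelim}

We fix a labelled Markov chain $M=\langle S,L,\tau,\ell\rangle$. Here $S$ is a set of $n$ states, $\tau(s)$ is a probability distribution on $S$, and $\ell:S\to L$ is a labelling that takes at least two values. We write $s\to t$ if $\tau(s)(t)>0$, and $m$ for the number of such transitions. A \emph{bottom component} is a strongly connected component that cannot be left. The states in bottom components are \emph{recurrent} and form the set $\Rec$. The others are \emph{transient}.

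A \emph{coupling} of distributions $\mu$ and $\nu$ on $S$ is a distribution $\omega$ on $S\times S$ with marginals $\mu$ and $\nu$. We write $\Omega(\mu,\nu)$ for the set of couplings, and $\omega\cdot d$ for the expectation of $d$ under $\omega$.

\begin{definition}
A \emph{bisimulation} is an equivalence relation $R$ on $S$ such that $(s,t)\in R$ implies $\ell(s)=\ell(t)$ and $\tau(s)(C)=\tau(t)(C)$ for every $R$-class $C$. The largest bisimulation is \emph{bisimilarity}, written $\sim$.
\end{definition}

The condition on classes holds exactly if some coupling of $\tau(s)$ and $\tau(t)$ is supported in $R$. A bisimulation $R$ gives a quotient chain $M/R$.

\begin{definition}
The \emph{bisimilarity distance} $\delta_\tau$ is the least fixed point of the operator on functions $d:S\times S\to[0,1]$ given by
\[
\Delta_\tau(d)(s,t)=\begin{cases}1&\text{if }\ell(s)\ne\ell(t),\\ \min_{\omega\in\Omega(\tau(s),\tau(t))}\omega\cdot d&\text{otherwise.}\end{cases}
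\]
\end{definition}

We drop the subscript when it is $\tau$. The operator is monotone, maps pseudometrics to pseudometrics, and is jointly continuous in $\tau$ and $d$. We write $\ker d$ for the set of pairs on which $d$ is zero.

Let $S^2_\Delta$ be the diagonal of $S\times S$, and let $S^2_1$ be the set of pairs with different labels. A \emph{policy} is a Markov chain $P$ on $S\times S$ in which the pairs of $S^2_1$ are absorbing and $P(s,t)\in\Omega(\tau(s),\tau(t))$ for all other pairs.

\begin{theorem}[\cite{DGJP04,CBW12}]\label{thm:delta}
The function $\delta$ is a pseudometric with kernel $\sim$. The value $\delta(s,t)$ is the minimum over all policies of the probability of reaching $S^2_1$ from $(s,t)$. For rational $\tau$ it can be computed in polynomial time.
\end{theorem}

\begin{definition}[\cite{FKPB25}]
States $s$ and $t$ are \emph{robustly bisimilar}, written $s\simeq t$, if under some policy $(s,t)$ reaches $S^2_\Delta$ with probability $1$.
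\end{definition}

\begin{theorem}[\cite{FKPB25,FKPB26}]\label{thm:known}
The relation $\simeq$ is a bisimulation. If $s\sim t$, then $s\simeq t$ holds if and only if $\sigma\mapsto\delta_\sigma(s,t)$ is continuous at $\tau$, where $\sigma$ ranges over all transition probability functions on $S$.
\end{theorem}

For a bisimulation $R$, let $G_R$ be the graph on the pairs in $R$ with an edge from $(s,t)$ to $(u,v)$ whenever $s\to u$ and $t\to v$. We make it a Markov chain $P_R$ by giving this edge the probability
\[
\frac{\tau(s)(u)\,\tau(t)(v)}{\tau(s)(C)},\qquad\text{where $C$ is the $R$-class of $u$ and $v$.}
\]
Each $P_R(s,t)$ is a coupling of $\tau(s)$ and $\tau(t)$. The next lemma is a convenient form of the path criterion of~\cite{FKPB25}, and is proved in the appendix.

\begin{lemma}\label{lem:paths}
Let $R$ be a bisimulation and $(s,t)\in R$.
\begin{enumerate}
\item There is a path in $G_R$ from $(s,t)$ to $\Rec\times\Rec$.
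\item If $s\simeq t$, there is a path in $G_\simeq$ from $(s,t)$ to $S^2_\Delta$.
\item If every pair reachable from $(s,t)$ in $G_R$ has a path in $G_R$ to a pair in $\simeq$, then $s\simeq t$.
\end{enumerate}
\end{lemma}

\section{The Structure of Robust Probabilistic Bisimilarity}
\label{sec:structure}

In this section we reduce robust bisimilarity to a question about a deterministic automaton. We first treat the recurrent states and then the transient ones.

\subsection{Recurrent States}

The key fact is that inside a bottom component, two runs that have separated while staying bisimilar can always meet again.

\begin{lemma}\label{lem:return}
Let $b\in\Rec$. Every pair reachable from $(b,b)$ in $G_\sim$ is robustly bisimilar.
\end{lemma}
\begin{proof}
Let $B$ be the bottom component of $b$, and let $(X_j,Y_j)_{j\ge0}$ be the chain $P_\sim$ started in $(b,b)$. Let $C_j$ be the common $\sim$-class of $X_j$ and $Y_j$. For classes $C$ and $D$, write $p(C,D)$ for the value of $\tau(s)(D)$ with $s\in C$. A path $(x_0,y_0),\dots,(x_j,y_j)$ through the classes $C_0,\dots,C_j$ has probability
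\[
\prod_{i<j}p(C_i,C_{i+1})\cdot\prod_{i<j}\frac{\tau(x_i)(x_{i+1})}{p(C_i,C_{i+1})}\cdot\prod_{i<j}\frac{\tau(y_i)(y_{i+1})}{p(C_i,C_{i+1})}.
\]
So, given $C_0,\dots,C_j$, the states $X_j$ and $Y_j$ are independent and have the same distribution $\mu$ on $B$. Since $\sum_x\mu(x)^2\ge1/|B|$, we get $\Pr(X_j=Y_j)\ge1/|B|$ for every $j$.

The probability of being in a transient state of a finite chain tends to zero. Hence some $(b',b')$ with $b'\in B$ lies in a bottom component of $G_\sim$. As $B$ is strongly connected, $(b,b)$ is reachable from $(b',b')$ along the diagonal, so it lies in the same bottom component. Thus every pair reachable from $(b,b)$ has a path back to $(b,b)$, and Lemma~\ref{lem:paths}(3) applies.
\qed\end{proof}

\begin{definition}
The \emph{folding} $\equiv$ is the least equivalence relation on $\Rec$ such that
\begin{equation}\label{eq:fold}
s\equiv t,\quad s\to u,\quad t\to v,\quad u\sim v\qquad\text{imply}\qquad u\equiv v.
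\end{equation}
\end{definition}

\begin{proposition}\label{prop:fold}
If $s\equiv t$ then $s\simeq t$.
\end{proposition}
\begin{proof}
Let $D$ be the set of pairs reachable in $G_\sim$ from some $(b,b)$ with $b\in\Rec$. It is symmetric and reflexive on $\Rec$, so its transitive closure $D^+$ is an equivalence relation on $\Rec$. By Lemma~\ref{lem:return} and transitivity, $D^+$ is contained in $\simeq$.

It remains to check that $D^+$ satisfies (\ref{eq:fold}). Let $s=s_0\,D\,s_1\,D\cdots D\,s_j=t$ with $j\ge1$, and let $s\to u$, $t\to v$ and $u\sim v$. All $s_i$ are bisimilar, so each has a successor $u_i\sim u$. We take $u_0=u$ and $u_j=v$. Then $u_i\,D\,u_{i+1}$ for all $i<j$, and so $u\,D^+v$.
\qed\end{proof}

After folding, a recurrent state has at most one successor in each $\sim$-class. We therefore regard the $\sim$-classes as letters.

\begin{definition}
The \emph{automaton} $\A$ of $M$ has as states the $\equiv$-classes, which we call recurrent, and the transient states of $M$. We write $\bar s$ for the state that represents $s$. For a $\sim$-class $C$ with $\tau(s)(C)>0$ we put $\bar s\cdot C=\bar u$, where $u\in C$ is a successor of $s$ whose graph distance to $\Rec$ is least.
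\end{definition}

For recurrent $s$, the state $\bar u$ depends on neither $s$ nor $u$, by (\ref{eq:fold}). For transient $s$ we fix one choice. From every state of $\A$ some word leads to a recurrent state. We extend $\sim$ to the states of $\A$. Bisimilar states can read the same words, and each such word leads them to bisimilar states.

\begin{definition}
States $x\sim y$ of $\A$ are \emph{stable} if for every word $w$ that they can read there is a word $w'$ with $x\cdot ww'=y\cdot ww'$.
\end{definition}

Stability is clearly preserved by letters. It is also transitive: if $(x,y)$ and $(y,z)$ are stable, extend $w$ so as to merge $x$ with $y$, and extend it again so as to merge $y$ with $z$.

\begin{proposition}\label{prop:rec}
For $s,t\in\Rec$, we have $s\simeq t$ if and only if $\bar s$ and $\bar t$ are stable.
\end{proposition}
\begin{proof}
Let $s\simeq t$, and let $w$ be a word that $\bar s$ can read. Since $\simeq$ is a bisimulation contained in $\sim$, induction on $w$ gives states $u\simeq v$ with $\bar u=\bar s\cdot w$ and $\bar v=\bar t\cdot w$. By Lemma~\ref{lem:paths}(2) there is a path in $G_\simeq$ from $(u,v)$ to the diagonal. The $\sim$-classes entered along it form the required word $w'$.

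Conversely, let $\bar s$ and $\bar t$ be stable, and let $(u,v)$ be reachable from $(s,t)$ in $G_\sim$. Then $\bar u=\bar s\cdot w$ and $\bar v=\bar t\cdot w$ for some $w$, so some $w'$ merges $\bar u$ and $\bar v$. Following $w'$ from $u$ and from $v$ gives a path in $G_\sim$ to a pair in $\equiv$. Proposition~\ref{prop:fold} and Lemma~\ref{lem:paths}(3) give $s\simeq t$.
\qed\end{proof}

\begin{example}
In the first chain of Example~\ref{ex:parity} the folding is trivial, and no word merges $a$ and $a'$. In the second chain, $a$ and $a'$ are bisimilar successors of $a$. So $a\equiv a'$, and then $b\equiv b'$.
\end{example}

\subsection{Transient States}

Let $K$ be the set of classes of $\simeq$ restricted to $\Rec$.

\begin{definition}
The \emph{anchor} $\alpha(s)$ of a state $s$ is the class $\kappa\in K$ whose members are robustly bisimilar to $s$. If there is no such class, then $\alpha(s)=\bot$.
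\end{definition}

\begin{theorem}\label{thm:structure}
Robust bisimilarity on $M$ equals bisimilarity on the chain obtained from $M$ by giving each state $s$ the label $(\ell(s),\alpha(s))$.
\end{theorem}
\begin{proof}
Let $R$ be bisimilarity for the new labelling. The bisimulation $\simeq$ relates only states with equal anchors, so it is contained in $R$. Conversely, $R$ is a bisimulation of $M$. By Lemma~\ref{lem:paths}(1), every pair in $R$ has a path in $G_R$ to a pair of recurrent states. These have the same anchor and are therefore robustly bisimilar. Lemma~\ref{lem:paths}(3) shows that $R$ is contained in $\simeq$.
\qed\end{proof}

To use the theorem we must find the anchors without knowing $\simeq$ on the transient states. Let $\kappa\in K$, and let $C$ be a $\sim$-class that the members of $\kappa$ can enter. Since $\simeq$ is a bisimulation that contains $\equiv$, all successors in $C$ of members of $\kappa$ lie in one class of $K$. We call it $\kappa\cdot C$. For the same reason,
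\begin{equation}\label{eq:anchor}
\alpha(s)=\kappa,\quad s\to u,\quad u\in C\qquad\text{imply}\qquad\alpha(u)=\kappa\cdot C.
\end{equation}

The automaton proposes at most one anchor for each state. Put $\beta(s)=\kappa$ if $\bar s$ and $\bar r$ are stable for some $r\in\kappa$, and $\beta(s)=\bot$ if there is no such $\kappa$. This is well defined by transitivity of stability and Proposition~\ref{prop:rec}, and $\beta=\alpha$ on $\Rec$. Call a state $u$ \emph{bad} if $\beta(u)=\bot$, or if it has a successor $v$, in the $\sim$-class $C$ say, with $\beta(v)\ne\beta(u)\cdot C$.

\begin{proposition}\label{prop:anchor}
If a bad state is reachable from $s$ in $M$, possibly $s$ itself, then $\alpha(s)=\bot$. Otherwise $\alpha(s)=\beta(s)$.
\end{proposition}
\begin{proof}
Suppose that $\alpha(s)=\kappa\in K$, and let $r\in\kappa$. Any word that $\bar s$ can read extends to a word $w$ for which $\bar s\cdot w$ is recurrent. By (\ref{eq:anchor}), the members of $\bar s\cdot w$ and of $\bar r\cdot w$ are robustly bisimilar. By Proposition~\ref{prop:rec}, a further word merges these two states. So $\bar s$ and $\bar r$ are stable, and $\beta(s)=\kappa$. By (\ref{eq:anchor}) again, every state reachable from $s$ has an anchor in $K$. On all these states $\beta=\alpha$, as just shown, so none of them is bad.

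Suppose now that no bad state is reachable from $s$, and let $r\in\beta(s)$. By induction along paths, every pair $(u,v)$ reachable from $(s,r)$ in $G_\sim$ satisfies $v\in\beta(u)$. Each such pair has a path to a pair whose first component $u$ is recurrent, and there $v\in\beta(u)$ means $u\simeq v$. So $s\simeq r$ by Lemma~\ref{lem:paths}(3).
\qed\end{proof}

\section{Algorithm}
\label{sec:algorithm}

Algorithm~\ref{alg:main} follows the previous section step by step. It is correct by Propositions~\ref{prop:rec} and~\ref{prop:anchor} and Theorem~\ref{thm:structure}. As in~\cite{DHS03,VF10}, we charge unit cost for adding and comparing probabilities.

\begin{algorithm}[ht]
\caption{Robust bisimilarity}\label{alg:main}
\DontPrintSemicolon
\KwIn{A labelled Markov chain $M$}
\KwOut{The partition of $S$ into $\simeq$-classes}
compute $\sim$ and the bottom components\;
compute the folding $\equiv$ and the automaton $\A$\;
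compute $K$ and $\beta$ from the stable pairs $(x,q)$ of $\A$ with $q$ recurrent\;
put $\alpha=\bot$ on the states that can reach a bad state, and $\alpha=\beta$ elsewhere\;
\Return bisimilarity for the labelling $(\ell,\alpha)$\;
\end{algorithm}

\begin{proposition}\label{prop:lines}
All lines other than line~3 can be carried out in $O(m\log n)$ time.
\end{proposition}
\begin{proof}
Lines~1 and~5 use the algorithm of~\cite{DHS03,VF10} and a search for strongly connected components. For each $\sim$-class, we number the classes $C_1,\dots,C_d$ that its members can enter, and tag each transition with the number of the class it enters. Transitions of $\A$ and of $K$ can then be looked up in constant time. Line~4 is one pass over the transitions followed by a backward search.

For line~2, choose a successor $\suc(s,i)\in C_i$ for each recurrent $s$ and each $i$. We use the union-find method of Hopcroft and Karp~\cite{HK71}, starting from singleton blocks. Initially a work list holds $(u,\suc(s,i))$ for every transition $s\to u$ with $s$ recurrent and tag $i$. When a pair $(u,v)$ is taken from the list and its states lie in different blocks, we merge the blocks and add $(\suc(u,i),\suc(v,i))$ for all $i$.

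Every pair on the list belongs to $\equiv$. At the end, each block is connected by pairs that caused a merge, so $\suc(\cdot,i)$ maps the block into a single block. Also, every successor of $s$ with tag $i$ shares a block with $\suc(s,i)$. Hence (\ref{eq:fold}) holds, and the blocks are the $\equiv$-classes.

A $\sim$-class with $j$ states and $d$ successor classes has at least $jd$ outgoing transitions and undergoes fewer than $j$ merges. So at most $2m$ pairs are processed, each in $O(\log n)$ time. The transitions of $\A$ at transient states are found by a backward breadth-first search from $\Rec$.
\qed\end{proof}

Let $k$ be the largest number of $\equiv$-classes that lie in one bottom component and one $\sim$-class.

\begin{theorem}\label{thm:time}
Robust bisimilarity can be computed in $O(m\log n+mk)$ time.
\end{theorem}
\begin{proof}
It remains to implement line~3. By a backward search in $\A$, assign to each state $x$ a bottom component $B(x)$ that some word leads to from $x$. Call $(x,q)$ a \emph{candidate} if $q$ is recurrent, lies in $B(x)$ and is bisimilar to $x$. Every stable pair $(x,q)$ with $q$ recurrent is a candidate: after a word has taken $x$ into $B(x)$ the pair can still be merged, and $q$ never leaves its own component.

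Each $x$ occurs as first component in at most $k$ candidates. The graph of candidates, with edges from $(x,q)$ to $(x\cdot C,q\cdot C)$, therefore has size $O(mk)$. It can be built in that time after a radix sort of the states by component and class.

Say that a candidate \emph{fails} if some letter takes it to a non-candidate, or if it has no path to the diagonal in this graph. All pairs reachable from a stable candidate are stable, and hence are candidates. So a candidate is stable exactly if no failing candidate is reachable from it. Two backward searches find these candidates, and they determine $K$ and $\beta$.
\qed\end{proof}

In particular $k=1$ if every recurrent state is absorbing, however large the transient part is. We now show that line~3 is the exact source of any further cost.

In a complete deterministic automaton, two states are called stable if every word has an extension that merges them~\cite{CKK02}. Let $\textsc{Stability}$ be the problem of computing the partition into stability classes for such an automaton over two letters.

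\begin{theorem}\label{thm:equiv}
Robust bisimilarity can be computed in $O(m\log n)$ time plus one call to $\textsc{Stability}$ on at most $m$ states. Conversely, $\textsc{Stability}$ on $N$ states reduces in linear time to robust bisimilarity of a chain with $3N$ states and $4N$ transitions.
\end{theorem}
\begin{proof}
For the first claim we encode $\A$ over $\{0,1\}$. A state $x$ with letters $C_1,\dots,C_d$ is replaced by $(x,1),\dots,(x,d)$. From $(x,i)$, the letter $0$ leads to $(x\cdot C_i,1)$. The letter $1$ leads to $(x,i+1)$ if $i<d$, and acts like $0$ if $i=d$. There are at most $m$ states in total.

If $x\sim y$, every binary word takes $(x,1)$ and $(y,1)$ to $(x\cdot w,i)$ and $(y\cdot w,i)$ with the same $w$ and $i$. Every word $w$ that $x$ can read arises in this way, and any binary word can be extended so that $i=1$. So $x$ and $y$ are stable in $\A$ exactly if $(x,1)$ and $(y,1)$ are stable. Intersecting the answer with $\sim$ gives $K$ and $\beta$, and Proposition~\ref{prop:lines} accounts for the rest.

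For the converse, let the automaton have state set $Q$. Take the chain on $Q\cup(Q\times\{0,1\})$ in which $q$ has label $\bullet$ and $(q,a)$ has label $a$. From $q$ it moves to $(q,0)$ and to $(q,1)$ with probability $\frac12$ each, and from $(q,a)$ it moves to $q\cdot a$. States are bisimilar exactly if they have the same label, so paths in $G_\sim$ from $(q,q')$ correspond to words read from $q$ and $q'$ together.

If $q$ and $q'$ are stable, then $q\simeq q'$ by Lemma~\ref{lem:paths}(3). If $q\simeq q'$, then $q\cdot w\simeq q'\cdot w$ for all $w$ because $\simeq$ is a bisimulation, and Lemma~\ref{lem:paths}(2) provides a merging word.
\qed\end{proof}

An automaton is synchronizing if and only if it has a single stability class. The classical test for this is quadratic, and we know of no strongly subquadratic one; see the survey~\cite{V22}. Replacing $k$ by $k^{1-\varepsilon}$ in Theorem~\ref{thm:time} would give such a test.

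\section{Structured Perturbations}
\label{sec:param}

We now restrict the perturbations that may occur. A \emph{family} consists of a set $\Theta\subseteq\mathbb{R}^p$ and transition probability functions $\tau_\theta$ for $\theta\in\Theta$, whose entries are polynomials in $\theta$. We require that $0\in\Theta$, that $\tau_0=\tau$, and that $0$ lies in the closure of the interior of $\Theta$. We write $\delta_\theta$ for $\delta_{\tau_\theta}$. The set $\Rec$ and the arrow $\to$ always refer to $\tau$.

\begin{definition}
A family is \emph{conservative} if, for all $r\in\Rec$ and $t\in S$ with $\tau(r)(t)=0$, the polynomial $\tau_\theta(r)(t)$ is zero.
\end{definition}

All graph-preserving families are conservative, with or without shared parameters. A conservative family may also add transitions out of transient states.

For a conservative family, let $\approx$ be the largest equivalence relation on $\Rec$ such that $r\approx r'$ implies that $\ell(r)=\ell(r')$ and that $\tau_\theta(r)(C)$ and $\tau_\theta(r')(C)$ are the same polynomial for each $\approx$-class $C$. This is parametric bisimilarity~\cite{HHZ11} on the recurrent states. We extend it by the identity on the transient states. It is then a bisimulation for every $\tau_\theta$.

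Call $\theta\in\Theta$ \emph{generic} if it is a root of none of the nonzero polynomials $\tau_\theta(r)(A)-\tau_\theta(r')(A)$ with $r,r'\in\Rec$ and $A\subseteq\Rec$. There are finitely many of these polynomials, so generic values are dense in the interior of $\Theta$. If $\theta$ is generic, recurrent states that are bisimilar under $\tau_\theta$ are related by $\approx$.

\subsection{Fixed Points}

For a bisimulation $E$, let $d_E$ be $0$ on $E$ and $1$ elsewhere. Then $\Delta(d_E)\le d_E$, so the iterates $\Delta^j(d_E)$ decrease. We denote their limit by $\rho_E$, and write $\rho$ if $E$ is the identity. The following lemma is proved in the appendix.

\begin{lemma}\label{lem:rho}
Let $E$ be a bisimulation.
\begin{enumerate}
\item $\rho_E$ is a pseudometric and a fixed point of $\Delta$, and it vanishes on $E$. Every $d$ that vanishes on $E$ and satisfies $d\le\Delta(d)$ is at most $\rho_E$.
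\item Let $d$ be a pseudometric and a fixed point of $\Delta$ that vanishes on $E$. Then $R=\ker d$ is a bisimulation. If every pair in $R$ has a path to $E$ in $G_R$, then $R=\ker\rho_E$.
\item $\rho_E(s,t)=0$ if and only if the classes of $s$ and $t$ are robustly bisimilar in $M/E$.
\item For rational $\tau$, the function $\rho_E$ can be computed in polynomial time.
\end{enumerate}
\end{lemma}

The next lemma lets us pass from distance zero to arbitrary distances.

\begin{lemma}\label{lem:transfer}
Let $d$ be a fixed point of $\Delta$ with $\ker d=\ker\rho_E$. If $d(s,t)=\delta(s,t)$, then $\rho_E(s,t)=\delta(s,t)$.
\end{lemma}
\begin{proof}
Choose a policy $P$ whose couplings attain the minima in $\Delta(d)$, and view it as a matrix. Then $d=Pd$, while $\delta\le P\delta$ and $\rho_E\le P\rho_E$. So $e=d-\delta$ satisfies $e\ge Pe\ge0$. Since $e(s,t)=0$, it follows that $d=\delta$ on every pair that is reachable from $(s,t)$ under $P$.

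Consider a bottom component of $P$ that is reachable from $(s,t)$. If it is a pair in $S^2_1$, then $\rho_E=d=1$ there. Otherwise it cannot reach $S^2_1$, so $\delta=0$ on it by Theorem~\ref{thm:delta}. Then $d=0$ on it, and hence $\rho_E=0$. Thus $\rho_E-d$ vanishes on all these components, and
\[
(\rho_E-d)(s,t)\le P^j(\rho_E-d)(s,t)\longrightarrow0\qquad(j\to\infty).
\]
So $\rho_E(s,t)\le\delta(s,t)$. The reverse inequality holds because $\delta$ is the least fixed point.
\qed\end{proof}

\subsection{Continuity}

\begin{theorem}\label{thm:param}
For a conservative family and all $s,t\in S$, the following are equivalent.
\begin{enumerate}
\item The function $\theta\mapsto\delta_\theta(s,t)$ is continuous at $0$.
\item $\delta_{\theta_j}(s,t)\to\delta(s,t)$ for some sequence of generic $\theta_j$ that tends to $0$.
\item $\delta(s,t)=\rho_\approx(s,t)$.
\end{enumerate}
\end{theorem}
\begin{proof}
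Every sequence $\theta_j\to0$ has a subsequence along which $\delta_{\theta_j}$ converges, say to $d$. The limit is a pseudometric. It is a fixed point of $\Delta_\tau$ by joint continuity, and it vanishes on $\approx$. Hence $\delta\le d\le\rho_\approx$. This shows that (3) implies (1). Since generic values come arbitrarily close to $0$, (1) implies (2).

Assume (2), and pass to a subsequence with limit $d$ as above. Then $d(s,t)=\delta(s,t)$. Let $R=\ker d$. By Lemmas~\ref{lem:rho}(2) and~\ref{lem:transfer}, it suffices to show that every pair in $R$ has a path to $\approx$ in $G_R$.

Suppose not, and let $Z$ be the set of pairs in $R\cap(\Rec\times\Rec)$ without such a path. It is nonempty by Lemma~\ref{lem:paths}(1), and it is closed under the edges of $G_R$. As $d$ is zero on $Z$ and positive outside $R$, we can fix $j$ so large that every value of $\delta_{\theta_j}$ outside $R$ exceeds every value on $Z$. Let $c$ be the minimum of $\delta_{\theta_j}$ on $Z$, and let $Y\subseteq Z$ be the set where it is attained.

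Let $(u,v)\in Y$. The two labels agree, so some coupling $\omega$ of $\tau_{\theta_j}(u)$ and $\tau_{\theta_j}(v)$ satisfies $\omega\cdot\delta_{\theta_j}=c$. The family is conservative, so each pair $(u',v')$ in the support of $\omega$ satisfies $u\to u'$ and $v\to v'$. Such a pair lies either in $Z$ or outside $R$. Its value under $\delta_{\theta_j}$ is therefore at least $c$, with equality only in $Y$. It follows that $\omega$ is supported in $Y$.

A policy for $\tau_{\theta_j}$ that uses these couplings never leaves $Y$, and so never reaches $S^2_1$ from $Y$. By Theorem~\ref{thm:delta}, the pairs in $Y$ are bisimilar under $\tau_{\theta_j}$. They are pairs of recurrent states and $\theta_j$ is generic, so they belong to $\approx$. This contradicts $Y\subseteq Z$.
\qed\end{proof}

By item~(2), a discontinuity is never confined to unusual directions. If it occurs at all, it occurs along every generic sequence.

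\begin{corollary}\label{cor:param}
Consider a conservative family.
\begin{enumerate}
\item If $s\sim t$, the distance of $s$ and $t$ is continuous at $0$ if and only if their classes are robustly bisimilar in $M/{\approx}$.
\item The distance is continuous at $0$ for all pairs if and only if it is so for all bisimilar pairs. This is the case if the transitions out of recurrent states do not depend on $\theta$.
\item If the polynomials are given as lists of monomials with rational coefficients, continuity for a given pair is decidable in polynomial time.
\end{enumerate}
\end{corollary}
\begin{proof}
Item~1 is Theorem~\ref{thm:param} together with Lemma~\ref{lem:rho}(3).

Continuity for all bisimilar pairs means that $\ker\rho_\approx=\ker\delta$. Lemma~\ref{lem:transfer} with $d=\delta$ then gives $\rho_\approx=\delta$. If the recurrent transitions are constant, then $\approx$ and $\sim$ agree on $\Rec$, and Lemmas~\ref{lem:paths}(1) and~\ref{lem:rho}(2) give $\ker\rho_\approx=\ker\delta$. This proves item~2.

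For item~3, compute $\approx$ by partition refinement with polynomials as weights, and compare $\delta(s,t)$ with $\rho_\approx(s,t)$.
\qed\end{proof}

Once $\approx$ is known, Algorithm~\ref{alg:main} applied to $M/{\approx}$ thus finds the merges that are safe for the family. In Example~\ref{ex:param}, $\approx$ is the identity when only $a$ is perturbed, and it equals $\sim$ when all four states are.

The restriction to conservative families cannot be dropped from Corollary~\ref{cor:param}(3), unless $\mathrm{P}=\exists\mathbb{R}$.

\begin{proposition}
For arbitrary families, deciding continuity at $0$ is $\forall\mathbb{R}$-hard, even for a bisimilar pair in a chain with four states.
\end{proposition}
\begin{proof}
It is $\exists\mathbb{R}$-complete to decide whether homogeneous quadratic polynomials $q_1,\dots,q_j$ with integer coefficients have a common nonzero real root~\cite{S13}. Put $f=\sum_iq_i^2$ and $g=(\sum_i\theta_i^2)^3$, and let $\Theta$ be a box around $0$ on which $f+g\le1$.

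Take blue states $s,t,u$ and a red state $z$. Both $s$ and $t$ move to $u$ with probability $f(\theta)$, and $t$ moves to $z$ with probability $g(\theta)$. All remaining probability is on self-loops. At $\theta=0$ we have $s\sim t$.

For $\theta\ne0$, the state $z$ is reached with probability $g/(f+g)$ from $t$ and never from $s$. Coupling the moves to $u$ with each other shows that $\delta_\theta(s,t)=g/(f+g)$. If there is a common nonzero root, this equals $1$ along a ray through $0$. Otherwise $f\ge c\|\theta\|^4$ for some $c>0$, and $\delta_\theta(s,t)\le\|\theta\|^2/c$ tends to $0$.
\qed\end{proof}

\section{A Logical Characterization}
\label{sec:logic}

The quantitative $\mu$-calculus characterizes $\delta$~\cite{CAMR10}. Its formulas select least or greatest solutions of recursive equations, so they cannot separate bisimilar states. We show that robust bisimilarity is obtained by admitting all solutions.

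Formulas are given by
\[
\varphi::=a\mid X\mid\neg\varphi\mid\varphi\vee\varphi\mid\varphi\ominus c\mid\nx\,\varphi,
\]
where $a\in L$, $X$ is a variable and $c\in[0,1]$. Given a function $S\to[0,1]$ for each variable, a formula denotes a function $\sem\varphi:S\to[0,1]$. A label denotes its indicator function, $\neg$ is $x\mapsto1-x$, $\vee$ is the maximum, $x\ominus c=\max(x-c,0)$, and $\sem{\nx\,\varphi}(s)=\tau(s)\cdot\sem\varphi$.

A \emph{guarded system} is a finite list of equations $X_i=\varphi_i$, one for each variable, in which the variables on the right occur only inside $\nx$. A \emph{solution} assigns to each $X_i$ a function $f_i:S\to[0,1]$ so that $f_i=\sem{\varphi_i}$ for all $i$.

\begin{theorem}\label{thm:logic}
Let $E$ be a bisimulation. Then $\rho_E(s,t)$ is the maximum of $|f_i(s)-f_i(t)|$ over all guarded systems, all solutions that are constant on $E$-classes, and all $i$. In particular, $s\simeq t$ if and only if every solution of every guarded system agrees on $s$ and $t$.
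\end{theorem}
\begin{proof}
Fix a system and a solution that is constant on $E$-classes. Let $d(s,t)$ be the maximum of $|\sem\psi(s)-\sem\psi(t)|$, where $\psi$ ranges over the variables and subformulas of the system. Since $E$ is a bisimulation, induction on $\psi$ shows that $d$ vanishes on $E$.

Let $\ell(s)=\ell(t)$. Labels do not separate $s$ and $t$. A subformula $\nx\,\psi$ separates them by at most $\omega\cdot d$ for every coupling $\omega$ of $\tau(s)$ and $\tau(t)$, and hence by at most $\Delta(d)(s,t)$. The connectives $\neg$, $\vee$ and $\ominus$ do not increase differences. So the same bound holds for each $\varphi_i$, by guardedness. It then holds for each variable, and finally for every subformula. Thus $d\le\Delta(d)$, and $d\le\rho_E$ by Lemma~\ref{lem:rho}(1).

For the converse we build a characteristic system, in the style of~\cite{SI94}, using Kantorovich duality as in~\cite{BW01}. It has a variable $X_y$ for each $y\in S$, with intended value $f_y(x)=\rho_E(x,y)$. These functions are constant on $E$-classes.

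Let $\ell(s)=\ell(t)$. By duality there is $g_{st}:S\to[0,1]$, nonexpansive with respect to $\rho_E$, such that $\tau(s)\cdot g_{st}-\tau(t)\cdot g_{st}=\rho_E(s,t)$. Nonexpansiveness gives $g_{st}(x)=\max_y\bigl(g_{st}(y)-\rho_E(x,y)\bigr)$. So under the intended values, $g_{st}$ is denoted by
\[
\psi_{st}=\bigvee_{y\in S}\bigl((\neg X_y)\ominus(1-g_{st}(y))\bigr).
\]
Consider the guarded system
\[
X_t=\neg\ell(t)\ \vee\bigvee_{s:\,\ell(s)=\ell(t)}\bigl((\nx\,\psi_{st})\ominus(\tau(t)\cdot g_{st})\bigr)\qquad(t\in S).
\]
At a state $x$ with $\ell(x)\ne\ell(t)$, the right-hand side is $1=\rho_E(x,t)$. At a state $x$ with $\ell(x)=\ell(t)$, the disjunct for $s$ has the value $\max(\tau(x)\cdot g_{st}-\tau(t)\cdot g_{st},0)$. This is at most $\Delta(\rho_E)(x,t)=\rho_E(x,t)$, with equality for $s=x$. So the intended values form a solution, and $f_t(s)-f_t(t)=\rho_E(s,t)$ for all $s$ and $t$.

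The last claim is the case where $E$ is the identity, by Lemma~\ref{lem:rho}(3).
\qed\end{proof}

Taking $E$ to be $\approx$ gives the logic of a conservative family. The theorem also indicates which properties are exposed to jumps. The semantics is continuous in $\tau$, so a limit of solutions for perturbed chains is a solution for $M$. A property defined by a guarded system can therefore jump only if the system has several solutions in $M$.

\begin{example}
Reaching a red state is described by $X=\mathit{red}\vee\nx\,X$. Suppose that $M$ has two absorbing blue states. The least solution is $0$ on both, but the equation allows any two values there. If one of them is given a small probability of moving to a red state, the least solution becomes $1$ on that state and stays $0$ on the other.
\end{example}

\section{Conclusions and Future Work}
\label{sec:conclusion}

Robust bisimilarity differs from bisimilarity only through a deterministic automaton that is hidden in the bottom components of the chain. This yields an algorithm made of two ordinary minimizations, a union-find pass and graph searches. The same algorithm handles graph-preserving perturbations with shared parameters, after one parametric minimization of the recurrent states.

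We have not obtained a near-linear algorithm for all chains. By Theorem~\ref{thm:equiv}, one exists exactly if the stability relation can be computed in near-linear time, and we leave that question open. We have also not implemented the algorithm, so its advantage is established only asymptotically. Two further questions are the exact size of the jump in a conservative family, and whether Theorem~\ref{thm:structure} has an analogue for models with nondeterminism.

\appendix
\section{Omitted Proofs}

\begin{proof}[of Lemma~\ref{lem:paths}]
(1) For a pair in $R$, any transition of one component can be matched by a transition of the other so that the new pair is in $R$. Lead the first component into $\Rec$ in this way, and then the second.

(2) Take a policy under which $(s,t)$ reaches the diagonal almost surely, and a path of positive probability that ends at its first diagonal pair. Every pair on the path also reaches the diagonal almost surely. So it belongs to $\simeq$ and not to $S^2_1$, and the path lies in $G_\simeq$.

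(3) Use the policy that follows $P_\simeq$ on $\simeq$, follows $P_R$ on the other pairs of $R$, and is arbitrary elsewhere. Started in $(s,t)$, it moves along $G_R$ until it enters $\simeq$, and every pair visited can reach $\simeq$. The chain is finite, so it enters $\simeq$ almost surely. It then stays there, and by (2) it reaches the diagonal almost surely.
\qed\end{proof}

\begin{proof}[of Lemma~\ref{lem:rho}]
(1) The iterates $\Delta^j(d_E)$ are pseudometrics that vanish on $E$. So is their limit, which is a fixed point by continuity. If $d\le d_E$ and $d\le\Delta(d)$, then $d\le\Delta^j(d_E)$ for all $j$ by induction.

(2) The relation $R$ is an equivalence. A pair in $R$ has equal labels and a coupling with $\omega\cdot d=0$, so $R$ is a bisimulation. From $d\le\rho_E$ we get $\ker\rho_E\subseteq R$. If every pair in $R$ has a path to $E$, then $P_R$ reaches $E$ almost surely. On $R$ we have $\rho_E\le P_R\,\rho_E$, and $\rho_E$ vanishes on $E$. So $\rho_E(s,t)$ is at most the probability of avoiding $E$ for $j$ steps from $(s,t)$, which tends to $0$.

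(3) First let $E$ be the identity. By Lemma~\ref{lem:paths}(2), the argument just given applies to $P_\simeq$ and shows that $\rho$ vanishes on $\simeq$.

For the converse, let $R=\ker\rho$, and let $Z$ be the set of pairs in $R$ with no path to the diagonal in $G_R$. Let $\eta$ be the least positive value of $\rho$, and let $d$ equal $\eta$ on $Z$ and $\rho$ elsewhere. For $(s,t)\in Z$, every pair of successors lies in $Z$ or outside $R$, so $\Delta(d)(s,t)\ge\eta$. Outside $Z$ we have $\Delta(d)\ge\Delta(\rho)=d$. By (1), $d\le\rho$, so $Z$ is empty. Lemma~\ref{lem:paths}(3) now shows that $R$ is contained in $\simeq$.

For general $E$, let $\pi$ be the quotient map and $\Delta'$ the operator of $M/E$. A coupling of $\tau(s)$ and $\tau(t)$ projects to a coupling in the quotient. Conversely, a coupling $\omega'$ in the quotient lifts to
\[
\omega(u,v)=\omega'(\pi u,\pi v)\cdot\frac{\tau(s)(u)}{\tau(s)(\pi u)}\cdot\frac{\tau(t)(v)}{\tau(t)(\pi v)},
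\]
where a term with a zero denominator is read as $0$. Hence $\Delta(d'\circ(\pi\times\pi))=\Delta'(d')\circ(\pi\times\pi)$ for all $d'$. So $\rho_E$ is the pull-back of the function $\rho$ of $M/E$, and the first case applies.

(4) Maximize $\sum_{s,t}d(s,t)$ subject to $0\le d\le d_E$ and, for all $s,t$ with equal labels and all $u,v$,
\[
d(s,t)\le\tau(s)\cdot x^{st}+\tau(t)\cdot y^{st},\qquad x^{st}(u)+y^{st}(v)\le d(u,v),
\]
where $x^{st},y^{st}\in\mathbb{R}^S$ are further variables. By duality for the transportation problem, such $x^{st}$ and $y^{st}$ exist exactly if $d\le\Delta(d)$. By (1), the optimum of this linear program is attained precisely at $d=\rho_E$.
\qed\end{proof}

\end{document}
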